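\documentclass[notitlepage]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,indentfirst}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Homs}{\operatorname{\underline{Hom}}}
\newcommand{\Ends}{\operatorname{\underline{End}}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\smod}{{\rm\underline{mod}}\text{-}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{opr}{Definition}

\begin{document}

\title{On stable equivalences of selfinjective special biserial algebras and the Auslander-Reiten conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Antipov and Zvonareva proved that an algebra stably equivalent to a selfinjective special biserial algebra is stably biserial, apart from the case of Nakayama algebras with radical square zero. We give a short proof, which shows that such an algebra is even special biserial. The proof carries one finite family of $\Omega$-periodic modules across the equivalence and applies the same dimension formula on both sides. Counting the members of the family gives the Auslander-Reiten conjecture for special biserial algebras.
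\end{abstract}

\section{Introduction}

Pogorza\l{}y \cite{Pog} stated that selfinjective special biserial algebras are closed under stable equivalence. His argument passed through the class of stably biserial algebras, which he identified with the original class. Ariki, Iijima and Park \cite{AIP} showed that the two classes differ. Antipov and Zvonareva \cite[Theorems 1 and 2]{AZ1} then gave complete proofs that the algebras in question are stably biserial, and that stable equivalences of special biserial algebras preserve the number of non-projective simple modules. Building on this, they proved that Brauer graph algebras are closed under derived equivalence \cite{AZ2}. Recently Chen, Li, Liu and Xing \cite{CLLX} obtained closure under stable equivalence among symmetric algebras. Both papers start from \cite[Theorem 1]{AZ1} and exclude socle deformations by additional invariants.

In this paper we reprove Theorems 1 and 2 of \cite{AZ1}, the first with the stronger conclusion ``special biserial''. Let $A$ be selfinjective special biserial and let $B$ be stably equivalent to $A$. The proof in \cite{AZ1} describes, case by case, the $A$-modules corresponding to the $B$-modules $P/\soc P$, to their radicals and to the tops of those radicals. We go in the opposite direction. The arrows of $A$ give a finite family of modules permuted by $\Omega$. Their images over $B$ have simple tops, and each simple $B$-module occurs as a top exactly twice. The minimal projective presentations of these images are therefore elements of $B$, and a dimension count shows that they provide a special biserial presentation.

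We cite only the classification of indecomposable $A$-modules, the $\tau$-invariance of band modules and classical facts about arbitrary stable equivalences. Section 4 also uses Mart\'inez-Villa's reduction to selfinjective algebras, as \cite{AZ1} does. No result on stably biserial algebras is needed. In particular, we neither use nor reprove the description of the symmetric ones in \cite[Theorem 3]{AZ1}.

Several ingredients are known. The periodic family is Green's walk \cite{Gr}, extended to Brauer graphs in \cite{Rog}, and following it through a stable equivalence is classical for Brauer trees \cite{Gr,GR}. For Brauer graph algebras, Antipov \cite{Ant} bounded by $2$ the dimension of the stable $\Hom$-spaces from these modules to string modules. Such dimensions are also studied in \cite{CLLX}. The comparison of strings in Lemma \ref{bricks} goes back to \cite{GP,BR}, and endpoints of orthogonal stable bricks are counted in \cite{Pog,AZ1}. What we add is the criterion of Lemma \ref{criterion} and the observation that a stable equivalence preserves its hypothesis. The recent preprint \cite{SMS} treats simple-minded systems over selfinjective biserial algebras. Its full text was not available to us, and we use nothing from it.

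\section{Preliminaries}

All algebras are basic and finite dimensional over an algebraically closed field $\kk$. They need not be connected. Modules are finite dimensional right modules, $D$ is the $\kk$-duality, and equivalences are $\kk$-linear. We write $\smod A$ for the stable category, $\Homs$ for its morphism spaces, $\Omega$ for the syzygy and $\tau$ for the Auslander-Reiten translation. Paths are composed from left to right. An arrow $\alpha$ goes from $s(\alpha)$ to $e(\alpha)$, and $e_v$ is the idempotent at a vertex $v$.

\begin{opr}\label{sb}
An algebra is special biserial if it has a presentation $A=\kk Q/I$, with $I$ admissible, in which

(a) no vertex is the start of more than two arrows or the end of more than two arrows;

(b) every arrow $\alpha$ has $\alpha\beta\neq 0$ for at most one arrow $\beta$;

(c) every arrow $\beta$ has $\alpha\beta\neq 0$ for at most one arrow $\alpha$.

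A selfinjective algebra is stably biserial if it has such a presentation with ``$\alpha\beta\neq0$'' replaced by ``$\alpha\beta\notin\alpha\rad(A)\beta+\soc(A)$'' in (b) and (c).
\end{opr}

Thus every selfinjective special biserial algebra is stably biserial.

Let $A$ be selfinjective. Its left and right socles coincide, and they annihilate every indecomposable non-projective module. A block of $A$ has Loewy length at most $2$ exactly when it is a Nakayama algebra with $\rad^2=0$. If $S$ is simple and $M$ has no projective summands, then
\begin{equation}\label{top}
\Homs(M,S)=\Hom(M,S).
\end{equation}
Indeed, a non-zero map $M\to S$ that factors through a projective module lifts to a surjection from $M$ onto the projective cover of $S$, and this surjection splits.

\begin{prop}[\cite{Rei}, \cite{AR}, see also Section X.1 of \cite{ARS}]\label{classical}
Let $A$ be a selfinjective algebra whose blocks have Loewy length at least $3$, let $B$ be an algebra without simple blocks, and let $\Phi:\smod A\to\smod B$ be an equivalence. Then $B$ is selfinjective, and $\Phi\tau M\simeq\tau\Phi M$ and $\Phi\Omega M\simeq\Omega\Phi M$ in $\smod B$ for every $A$-module $M$.
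\end{prop}

The assertion about $\Omega$ follows from the one about $\tau$, because $\Omega^{-1}\tau M$ represents the functor $D\Homs(M,-)$.

Now let $A=\kk Q/I$ be selfinjective special biserial, with blocks of Loewy length at least $3$, presented as in Definition \ref{sb}. The arrows are called direct letters and their formal inverses are called inverse letters. A \emph{string} is a walk $c=c_1\cdots c_l$ in these letters, with $l\geq0$ and $c_{i+1}\neq c_i^{-1}$, such that neither $c$ nor $c^{-1}$ contains a path lying in $\soc(A)$. In particular, they contain no path that is zero in $A$.

The string module $M_c$ has a basis $z_0,\dots,z_l$ placed at the successive vertices of the walk. We have $z_{i-1}\alpha=z_i$ if $c_i=\alpha$, and $z_i\alpha=z_{i-1}$ if $c_i=\alpha^{-1}$. All other products of a basis vector and an arrow vanish. Reversing the basis identifies $M_c$ with $M_{c^{-1}}$. Strings of length zero give the simple modules.

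A \emph{band module} is built in the same way from a closed walk all of whose powers are strings. One identifies $z_l$ with $z_0$, replaces each basis vector by a copy of $\kk^m$, and lets each letter act by an isomorphism between the two adjacent copies.

\begin{prop}[\cite{WW}, \cite{BR}]\label{strings}
Every indecomposable non-projective $A$-module is a string module or a band module. In the second case it is isomorphic to its $\tau$-translate.
\end{prop}

\section{Stable equivalences}

We first give a criterion for a selfinjective algebra to be special biserial. We then show that stable equivalences preserve its hypothesis.

\begin{opr}\label{green}
Let $\Lambda=\kk Q/I$ be selfinjective. A Green system over $\Lambda$ consists of a finite set $E$, a permutation $f$ of $E$, a map $s:E\to Q_0$ taking every value exactly twice, non-zero modules $U_x$ for $x\in E$, and exact sequences
\begin{equation}\label{walk}
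0\to U_{f(x)}\to e_{s(x)}\Lambda\to U_x\to 0\qquad(x\in E).
\end{equation}
For a $\Lambda$-module $M$ we put $h(M)=\sum_{x\in E}\dim\Homs(U_x,M)$.
\end{opr}

Each $U_x$ has simple top and is not projective, and $\Omega U_x\simeq U_{f(x)}$. The composite
$$e_{s(f(x))}\Lambda\twoheadrightarrow U_{f(x)}\hookrightarrow e_{s(x)}\Lambda$$
is left multiplication by an element $a_x\in e_{s(x)}\rad(\Lambda)e_{s(f(x))}$.

\begin{lem}\label{formula}
For every $x\in E$ we have $a_xa_{f(x)}=0$, and there is an isomorphism
\begin{equation}\label{homology}
\Homs(U_{f(x)},M)\simeq\{m\in Me_{s(f(x))}\mid ma_{f(x)}=0\}/Ma_x,
\end{equation}
natural in $M$. Consequently,
\begin{equation}\label{rank}
h(M)=2\dim M-2\sum_{x\in E}\dim Ma_x.
\end{equation}
\end{lem}

\begin{proof}
By (\ref{walk}), $U_{f(x)}=e_{s(f(x))}\Lambda/a_{f(x)}\Lambda$. Evaluation at the generator therefore identifies $\Hom(U_{f(x)},M)$ with the numerator in (\ref{homology}). The embedding $U_{f(x)}\to e_{s(x)}\Lambda$ sends the generator to $a_x$, so $a_xa_{f(x)}=0$. Since $\Lambda$ is selfinjective, a map $U_{f(x)}\to M$ factors through a projective module if and only if it extends along this embedding. This means that its value at the generator lies in $Ma_x$, which proves (\ref{homology}).

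The space (\ref{homology}) has dimension $\dim Me_{s(f(x))}-\dim Ma_{f(x)}-\dim Ma_x$. Summing over $x$ gives (\ref{rank}), because $s$ takes every value twice.
\end{proof}

\begin{lem}\label{criterion}
Suppose that a selfinjective algebra $\Lambda$ has a Green system with $h(W)\leq2$ for every indecomposable module $W$ of length $2$. Then $\Lambda$ is special biserial.
\end{lem}

\begin{proof}
Let $J\subseteq\rad(\Lambda)$ be the ideal generated by the $a_x$. If $J\neq\rad(\Lambda)$, then $\Lambda/J$ is not semisimple, so it has an indecomposable module $W$ of length $2$. All the $a_x$ annihilate $W$, and (\ref{rank}) gives $h(W)=4$, contrary to the assumption.

Hence the $a_x$ span $\rad(\Lambda)/\rad^2(\Lambda)$. Choose a basis among them and take its elements as the arrows of a presentation of $\Lambda$. The arrow $a_x$ goes from $s(x)$ to $s(f(x))$. Both $s$ and $s\circ f$ take every value twice, so condition (a) holds. If $a_xa_y\neq0$, then $s(y)=s(f(x))$ and $y\neq f(x)$. So $y$ and $f(x)$ are the two elements of a fibre of $s$, and each of $x$, $y$ determines the other. This gives (b) and (c).
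\end{proof}

In the next three lemmas $A=\kk Q/I$ is selfinjective special biserial, with blocks of Loewy length at least $3$, presented as in Definition \ref{sb}.

\begin{lem}\label{existence}
There is a Green system over $A$ whose elements $a_x$ are the arrows of $Q$, each taken once, together with some elements of $\soc(A)$.
\end{lem}

\begin{proof}
Since $A$ has no simple blocks, every vertex has an outgoing arrow. Let $\nu$ be the permutation of $Q_0$ for which $\soc(e_vA)$ is the simple module at $\nu(v)$. For each vertex $v$ with only one outgoing arrow, add to $Q$ a new arrow $x:v\to\nu(v)$ and choose $0\neq a_x\in\soc(e_vA)$. For an old arrow $x$ put $a_x=x$. Let $E$ be the set of old and new arrows.

If a new arrow starts at $v$, then $e_vA$ is uniserial by (b). It is the injective hull of the simple module at $\nu(v)$, so only one old arrow ends at $\nu(v)$. Thus at most two elements of $E$ end at any vertex. Exactly two start at every vertex, so exactly two end at every vertex.

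Fix a vertex and form the $2\times2$ matrix $(a_xa_y)$, where $x$ ends and $y$ starts at this vertex. The socle annihilates the radical on both sides. Together with (b) and (c), this shows that each row and each column has at most one non-zero entry. So one of the two diagonals is zero. Choosing such a diagonal at every vertex, we obtain a permutation $f$ of $E$ with $s(f(x))=e(x)$ and $a_xa_{f(x)}=0$.

Put $U_x=e_{s(x)}A/a_xA$, a non-zero module. Left multiplication by $a_x$ induces a surjection $U_{f(x)}\to a_xA$, and it remains to show that it is bijective. Let $x$ and $y$ be the two elements of $E$ starting at $v$. The modules $a_xA$ and $a_yA$ have sum $\rad(e_vA)$, and both contain $\soc(e_vA)$. Hence $\dim a_xA+\dim a_yA\geq\dim e_vA$. Summing over $v$ gives $\sum_x\dim a_xA\geq\dim A$, and therefore
$$\sum_x\dim U_{f(x)}=2\dim A-\sum_x\dim a_xA\leq\sum_x\dim a_xA .$$
So all the surjections are bijective.
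\end{proof}

We fix this Green system over $A$.

\begin{lem}[compare to \cite{Ant}]\label{two}
We have $h(M)=2$ for a string module $M$, and $h(M)=0$ for a band module $M$.
\end{lem}

\begin{proof}
The socle of $A$ annihilates $M$, so only the arrows of $Q$ contribute to the sum in (\ref{rank}). For a string with $l$ letters, the rank of an arrow is the number of letters equal to that arrow or to its inverse. The ranks thus add up to $l=\dim M-1$. For a band module with $l$ letters, each letter contributes $m$, and the ranks add up to $lm=\dim M$.
\end{proof}

\begin{lem}\label{bricks}
Let $M_1,\dots,M_n$ be string modules with $\Ends(M_i)=\kk$ for all $i$ and $\Homs(M_i,M_j)=0$ for $i\neq j$. Then $\sum_{i}\dim\Homs(U_y,M_i)\leq1$ for every $y\in E$.
\end{lem}

\begin{proof}
For $x\in E$, call the pair of letters $L_x=\{x^{-1},f(x)\}$ a \emph{side} of the vertex $e(x)$. Here we admit the new arrows as letters, although they occur in no string. The four letters starting at a vertex are divided into two sides, and each side has one direct and one inverse letter.

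In a string $c_1\cdots c_l$, say that the letters $c_r^{-1}$ and $c_{r+1}$, when they exist, \emph{leave} $z_r$. If both exist, they lie on different sides. Indeed, they are distinct, and the string contains neither $xf(x)$ nor its inverse.

Write $y=f(x)$. On a string module, each of $a_x$ and $a_y$ sends the basis vectors that it does not kill to distinct basis vectors. So by (\ref{homology}), $\Homs(U_y,M_i)$ has a basis formed by the classes $[z]$ of those basis vectors $z$ at the vertex $e(x)$ that no letter of $L_x$ leaves. By the previous paragraph, each such $z$ is an endpoint of its string.

Suppose that there are two different such vectors $z\in M_i$ and $z'\in M_j$, where $i=j$ is allowed. Let $c$ and $d$ be the strings of $M_i$ and $M_j$, read from $z$ and $z'$ respectively. Let $w$ be their longest common initial part. In both strings the letter after $w$, if there is one, must lie on the same side of the end of $w$. This is the side not containing the inverse of the last letter of $w$, or the side other than $L_x$ if $w$ has length zero. By the maximality of $w$, the strings cannot both continue with a direct letter, and cannot both continue with an inverse letter.

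Interchanging $z$ and $z'$ if necessary, we may assume that $c$ stops or continues with a direct letter, and that $d$ stops or continues with an inverse letter. Then $M_w$ is a quotient of $M_c$ and a submodule of $M_d$. The composite $g:M_i\to M_w\to M_j$ sends $z$ to $z'$. By the naturality of (\ref{homology}), it sends $[z]$ to $[z']\neq0$, so $g$ is non-zero in $\smod A$. Hence $i=j$ and $g$ is a scalar in $\smod A$. This contradicts the linear independence of $[z]$ and $[z']$.
\end{proof}

\begin{thm}[compare to Theorem 1 of \cite{AZ1}]\label{main}
Let $A$ be a selfinjective special biserial algebra, no block of which is a Nakayama algebra with $\rad^2=0$. Let $B$ be a basic algebra stably equivalent to $A$. Then $B$ is selfinjective special biserial, and in particular stably biserial. Moreover, $A$ and $B$ have the same number of non-projective simple modules.
\end{thm}

\begin{proof}
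Simple blocks of $B$ affect neither the hypothesis nor the conclusion, so we remove them. Let $\Phi:\smod A\to\smod B$ be an equivalence, and represent objects of both categories by modules without projective summands. Put $V_x=\Phi(U_x)$ for $x\in E$. By Proposition \ref{classical}, $B$ is selfinjective and $\Omega V_x\simeq V_{f(x)}$. The function
$$h'(N)=\sum_{x\in E}\dim\Homs(V_x,N)$$
satisfies $h'(\Phi M)=h(M)$. By Proposition \ref{strings} and Lemma \ref{two}, $h'(N)\leq2$ for every indecomposable $B$-module $N$.

Let $S_1,\dots,S_n$ be the simple $B$-modules, and write $S_i\simeq\Phi(M_i)$. By (\ref{top}), $\Ends(M_i)=\kk$ and $\Homs(M_i,M_j)=0$ for $i\neq j$.

We claim that every $M_i$ is a string module. Suppose that $M_i$ is a band module. Then $h'(S_i)=0$ by Lemma \ref{two}, and $\tau S_i\simeq S_i$ by Propositions \ref{classical} and \ref{strings}. For $j\neq i$ the Auslander-Reiten formulas give
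\begin{align*}
\Ext^1(S_i,S_j)&\simeq D\Homs(S_j,\tau S_i)=0,\\
\Ext^1(S_j,S_i)&\simeq D\Homs(\tau^{-1}S_i,S_j)=0.
\end{align*}
So $S_i$ is the only simple module of its block. Since $h'(S_i)=0$, equation (\ref{top}) shows that no $V_x$ belongs to this block. Hence $h'$ vanishes on all modules of the block. Now take a simple quotient $T$ of $M_i$. By (\ref{top}), $\Homs(S_i,\Phi T)\simeq\Homs(M_i,T)\neq0$, so the indecomposable module $\Phi T$ belongs to the block. But $h'(\Phi T)=h(T)=2$. This contradiction proves the claim.

By (\ref{top}), the multiplicity of $S_i$ in the top of $V_x$ is $\dim\Homs(U_x,M_i)$. Lemma \ref{bricks} shows that the non-zero module $V_x$ has a simple top, say $S_{t(x)}$. Lemma \ref{two} shows that $t$ takes each of the values $1,\dots,n$ exactly twice. Since $\Omega V_x\simeq V_{f(x)}$, projective covers give exact sequences
$$0\to V_{f(x)}\to e_{t(x)}B\to V_x\to0 .$$
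These form a Green system over $B$, and its function is $h'$. By Lemma \ref{criterion}, $B$ is special biserial. Finally, $2n=|E|=2|Q_0|$, where $Q$ is the quiver of $A$.
\end{proof}

\begin{cor}[see \cite{AZ2} and Theorem 1.1 of \cite{CLLX}]
Let $A$ be a Brauer graph algebra with $\rad^2(A)\neq0$, and let $B$ be basic and connected. If $B$ is symmetric and stably equivalent to $A$, or if $B$ is derived equivalent to $A$, then $B$ is a Brauer graph algebra.
\end{cor}

\begin{proof}
An algebra derived equivalent to a symmetric algebra is symmetric and stably equivalent to it \cite{Ric1,Ric2}. Brauer graph algebras are the connected symmetric special biserial algebras \cite{Rog,Sch}, so Theorem \ref{main} applies.
\end{proof}

\section{Auslander-Reiten conjecture}

Theorem \ref{main} contains the essential case of the conjecture. We deduce the general case by the reduction used in \cite{AZ1}. Let $n(A)$ be the number of isomorphism classes of non-projective simple $A$-modules.

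A vertex is a \emph{node} if it is neither a sink nor a source and all paths of length two through it are zero. To split a node is to replace it by a sink receiving its incoming arrows and a source emitting its outgoing arrows, with the induced relations. We put $\Delta_A=\varepsilon A\varepsilon$, where $\varepsilon$ is the sum of those $e_v$ for which $e_vA$ and its images under all powers of the Nakayama functor are projective-injective.

\begin{prop}[Mart\'inez-Villa \cite{MV1,MV2}]\label{reduction}
(1) Splitting all nodes of $A$ gives an algebra $A'$ without nodes, which is stably equivalent to $A$ and has $n(A')=n(A)$.

(2) Let $A$ and $B$ be stably equivalent algebras with no nodes and no simple blocks. Then $\Delta_A$ and $\Delta_B$ are selfinjective and stably equivalent, and $n(\Delta_A)=n(\Delta_B)$ implies $n(A)=n(B)$.
\end{prop}

\begin{thm}[Theorem 2 of \cite{AZ1}]
If $A$ is special biserial and $B$ is stably equivalent to $A$, then $n(A)=n(B)$.
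\end{thm}

\begin{proof}
We may remove simple blocks. Suppose first that $A$ and $B$ are selfinjective. The isolated vertices of the stable Auslander-Reiten quiver of such an algebra are exactly the simple modules of its blocks of Loewy length $2$ (see \cite[Section X.1]{ARS}). These blocks have no other indecomposable non-projective modules. A stable equivalence preserves irreducible morphisms, so it matches these simple modules bijectively and restricts to a stable equivalence between the products of the remaining blocks. Theorem \ref{main} now gives $n(A)=n(B)$.

In general, splitting a node preserves the conditions of Definition \ref{sb}. By Proposition \ref{reduction} it is therefore enough to check that $\varepsilon A\varepsilon$ is special biserial whenever $A$ is. The radical of $\varepsilon A\varepsilon$ is generated by the non-zero paths of positive length that have both ends, and no inner vertex, in the support of $\varepsilon$. By (b) and (c), such a path is determined by its first arrow, and also by its last arrow. Choose among these paths a basis of the radical modulo its square, and take them as the arrows of $\varepsilon A\varepsilon$. Condition (a) is inherited from $A$. If two of the chosen paths have a non-zero product $pq$, then the last arrow of $p$ and the first arrow of $q$ determine each other, and hence so do $p$ and $q$. This gives (b) and (c).
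\end{proof}

\begin{thebibliography}{99}

\bibitem{Ant} M. Antipov, Invariants of the stable equivalence of symmetric special biserial algebras, J. Math. Sci. 140 (2007), 611--621.

\bibitem{AZ1} M. Antipov, A. Zvonareva, On stably biserial algebras and the Auslander-Reiten conjecture for special biserial algebras, arXiv:1711.05021.

\bibitem{AZ2} M. Antipov, A. Zvonareva, Brauer graph algebras are closed under derived equivalence, arXiv:1908.09645.

\bibitem{AIP} S. Ariki, K. Iijima, E. Park, Representation type of finite quiver Hecke algebras of type $A^{(1)}_\ell$ for arbitrary parameters, Int. Math. Res. Not. (2015), 6070--6135.

\bibitem{AR} M. Auslander, I. Reiten, Representation theory of Artin algebras VI: a functorial approach to almost split sequences, Comm. Algebra 6 (1978), 257--300.

\bibitem{ARS} M. Auslander, I. Reiten, S. O. Smal\o, Representation Theory of Artin Algebras, Cambridge University Press, 1995.

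\bibitem{BR} M. C. R. Butler, C. M. Ringel, Auslander-Reiten sequences with few middle terms and applications to string algebras, Comm. Algebra 15 (1987), 145--179.

\bibitem{CLLX} P. Chen, N. Li, Y. Liu, B. Xing, Brauer graph algebras are closed under stable equivalence of Morita type, arXiv:2608.14253.

\bibitem{GR} P. Gabriel, C. Riedtmann, Group representations without groups, Comment. Math. Helv. 54 (1979), 240--287.

\bibitem{GP} I. M. Gelfand, V. A. Ponomarev, Indecomposable representations of the Lorentz group, Russian Math. Surveys 23 (1968), 1--58.

\bibitem{Gr} J. A. Green, Walking around the Brauer tree, J. Austral. Math. Soc. 17 (1974), 197--213.

\bibitem{MV1} R. Mart\'inez-Villa, Algebras stably equivalent to $l$-hereditary, in: Representation Theory II, Lecture Notes in Math. 832, Springer, 1980, 396--431.

\bibitem{MV2} R. Mart\'inez-Villa, Properties that are left invariant under stable equivalence, Comm. Algebra 18 (1990), 4141--4169.

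\bibitem{Pog} Z. Pogorza\l{}y, Algebras stably equivalent to selfinjective special biserial algebras, Comm. Algebra 22 (1994), 1127--1160.

\bibitem{Rei} I. Reiten, Stable equivalence of self-injective algebras, J. Algebra 40 (1976), 64--74.

\bibitem{Ric1} J. Rickard, Derived categories and stable equivalence, J. Pure Appl. Algebra 61 (1989), 303--317.

\bibitem{Ric2} J. Rickard, Derived equivalences as derived functors, J. London Math. Soc. 43 (1991), 37--48.

\bibitem{Rog} K. W. Roggenkamp, Biserial algebras and graphs, in: Algebras and Modules II, CMS Conf. Proc. 24, 1998, 481--496.

\bibitem{Sch} S. Schroll, Trivial extensions of gentle algebras and Brauer graph algebras, J. Algebra 444 (2015), 183--200.

\bibitem{SMS} Simple-minded systems over self-injective biserial algebras, preprint, arXiv:2612.34085.

\bibitem{WW} B. Wald, J. Waschb\"usch, Tame biserial algebras, J. Algebra 95 (1985), 480--500.

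\end{thebibliography}

\end{document}
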